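\documentclass[11pt]{amsart}

\usepackage{fullpage, amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{On the supercongruences of van Hamme and Swisher, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Swisher proved a congruence modulo $p^3$ which contains van Hamme's supercongruences (B.2), (E.2) and (F.2) and extends the last two to further primes. We prove her theorem using only the Chinese remainder theorem for polynomials and two symmetries. The truncated sum turns out to be an interpolation polynomial with triple nodes, and the supercongruence is one of its interpolation conditions. No hypergeometric identity or WZ pair is needed. The same point of view gives short proofs of (C.2) and (G.2) modulo $p^4$, and of several of Swisher's conjectures for prime powers.
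\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$ for the rising factorial. A formula of Dougall \cite{Dougall} from 1907 states that, for real $x<\frac23$,
\begin{equation}\label{sine}
\sum_{k=0}^{\infty}(-1)^k(x+2k)\frac{(x)_k^3}{k!^3}=\frac{\sin \pi x}{\pi}.
\end{equation}
At $x=\frac12,\frac13,\frac14$ it gives three of the simplest Ramanujan type series for $1/\pi$.

In 1997, van Hamme \cite{vanHamme} published a list of 13 supercongruences for truncations of such series. The five that concern us are shown in Table \ref{table}, where $p$ is an odd prime, $\G_p$ is the $p$-adic gamma function, and $S(m)$ is the sum of the given terms over $0\le k\le m$.

\begin{table}[ht]
\caption{Five of van Hamme's supercongruences}\label{table}
\renewcommand{\arraystretch}{1.6}
\small
\begin{tabular}{llll}
 & {\bf Summand} & {\bf Congruence modulo $p^3$} & {\bf Primes}\\
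(B.2) & $(-1)^k(4k+1)(\frac12)_k^3/k!^3$ & $S(\frac{p-1}2)\equiv -p/\G_p(\frac12)^2$ & $p\ne2$\\
(C.2) & $(4k+1)(\frac12)_k^4/k!^4$ & $S(\frac{p-1}2)\equiv p$ & $p\ne2$\\
(E.2) & $(-1)^k(6k+1)(\frac13)_k^3/k!^3$ & $S(\frac{p-1}3)\equiv p$ & $p\equiv1\pmod 6$\\
(F.2) & $(-1)^k(8k+1)(\frac14)_k^3/k!^3$ & $S(\frac{p-1}4)\equiv -p/\big(\G_p(\frac14)\G_p(\frac34)\big)$ & $p\equiv1\pmod 4$\\
(G.2) & $(8k+1)(\frac14)_k^4/k!^4$ & $S(\frac{p-1}4)\equiv p\,\G_p(\frac12)\G_p(\frac14)/\G_p(\frac34)$ & $p\equiv1\pmod 4$
\end{tabular}
\end{table}

Van Hamme settled (C.2) himself. The first proof of (B.2) is due to Mortenson \cite{Mortenson}, and others were found by Zudilin \cite{Zudilin} and Long \cite{Long}. Swisher \cite[Theorem 1.1]{Swisher} then obtained (B.2), (E.2) and (F.2) together, as the case $b=1$ of the following theorem. Our main purpose is to give a simpler proof of it.

\begin{theorem}[Swisher]\label{EF}
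Let $a\in\{\frac12,\frac13,\frac14\}$, and let $p\equiv\pm1\pmod{\frac1a}$ be an odd prime. Put $b=1$ if $p\equiv1\pmod{\frac1a}$ and $b=\frac1a-1$ otherwise, and put $n=a(bp-1)$. Then
\[
\sum_{k=0}^{n}\left(\frac{2k}a+1\right)(-1)^k\frac{(a)_k^3}{k!^3}\equiv(-1)^n bp=\frac{-bp}{\G_p(a)\G_p(1-a)}\pmod{p^3}.
\]
\end{theorem}

The earlier proofs known to us are of two kinds. Those of the first kind perturb the summand until a classical formula applies. Swisher, following Long, uses a ${}_4F_3$ summation and then a ${}_6F_5$ transformation to control the error. The $q$-microscope of Guo and Zudilin \cite{GZ1} uses basic hypergeometric identities. Those of the second kind use the WZ method; see Z.-H. Sun \cite{Sun} and Guo and Wang \cite{GuoWang}, who treat general $a$ modulo $p^4$, and Valloud \cite{Valloud} for van Hamme's cases. The simplest we know is that of Sun \cite[Section 4]{Sun}, which is short when restricted to the modulus $p^3$. It starts from the relation
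\begin{equation}\label{certificate}
(x-2k)\binom xk^3+(x+1-2k)\binom{x+1}k^3=R_{k+1}-R_k,\qquad R_k=\frac{(2x+2-k)k^3}{(x+1-k)^3}\binom xk^3.
\end{equation}
One has to find and verify this certificate, sum it over $k$, bound the boundary term $p$-adically, and iterate the resulting recurrence in $x$.

Our proof, given in full in Section \ref{E2F2}, needs neither a summation formula nor a certificate. We take the polynomial of least degree that satisfies the desired congruences at $x=0,-1,\dots,-n$, and observe that symmetry forces it to be the $n$th partial sum of \eqref{sine}. The only calculation is to add up the roots of the $n$th term. This also explains the factor $x+2n$ in that term: it moves the mean of the roots to the midpoint of the nodes. The prime appears only at the end, when we set $x=a$. Formula \eqref{sine} itself is not used.

Expanding at $x=-n$ also gives Swisher's companion theorem for fourth powers \cite[Theorem 1.2]{Swisher}, which strengthens (C.2) and (G.2). Here we do quote one classical summation.

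\begin{theorem}[Swisher]\label{CG}
Let $a\in\{\frac12,\frac14\}$, let $p\ge5$ be prime, and define $b$ and $n$ as in Theorem \ref{EF}. Put $\delta=1$ if $b=1$ and $\delta=-p/2$ if $b=3$. Then
\[
\sum_{k=0}^{n}\left(\frac{2k}a+1\right)\frac{(a)_k^4}{k!^4}\equiv-(-1)^n bp\,\delta\,\G_p(1-2a)\G_p(a)^2\pmod{p^4}.
\]
\end{theorem}

This statement contains two small corrections, explained in Remark \ref{corrections}. The results of \cite{Swisher} on (L.2) and (A.2) are separate theorems about other series, and we do not treat them.

The symmetry behind Theorem \ref{EF} applies equally to longer truncations.

\begin{theorem}\label{Dwork}
Let $d\in\{2,3,4\}$, let $p$ be an odd prime, and put $S(m)=\sum_{k=0}^m(-1)^k(2dk+1)(\frac1d)_k^3/k!^3$. If $p\equiv1\pmod d$ and $r\ge1$, then
\[
S\left(\frac{p^r-1}d\right)\equiv(-1)^{\frac{p-1}d}\,p\,S\left(\frac{p^{r-1}-1}d\right)\pmod{p^{3r}}.
\]
If $p\equiv-1\pmod d$ and $r\ge2$ is even, then
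\[
S\left(\frac{p^r-1}d\right)\equiv p^2\,S\left(\frac{p^{r-2}-1}d\right)\pmod{p^{3r-2}}.
\]
\end{theorem}

Theorem \ref{Dwork} yields conjecture (B.3) of \cite{Swisher} and the first two cases of each of (E.3) and (F.3). Its first congruence was proved by Guo and Zudilin \cite{GZ2} by means of $q$-analogues.

Section \ref{preliminaries} collects the facts about $\G_p$ that are needed to write the right hand sides in the stated form. Theorems \ref{EF}, \ref{CG} and \ref{Dwork} are proved in Sections \ref{E2F2}, \ref{G2} and \ref{conjectures}, respectively.

\section{Preliminaries}\label{preliminaries}

Let $p$ be an odd prime. Morita's function $\G_p:\Z_p\to\Z_p^\times$ is the continuous function whose value at a positive integer $m$ is $(-1)^m\prod_{0<j<m,\ p\nmid j}j$. We use two standard properties (see \cite[Chapter 7]{Robert}). For $z\in\Z_p$ and an integer $k\ge0$,
\begin{equation}\label{shift}
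\frac{\G_p(z+k)}{\G_p(z)}=(-1)^k\prod_{\substack{0\le j<k\\ z+j\notin p\Z_p}}(z+j).
\end{equation}
If $z\equiv-n\pmod p$ with $0\le n<p$, then
\begin{equation}\label{reflection}
\G_p(z)\G_p(1-z)=-(-1)^n.
\end{equation}

The following well-known lemma is needed only for Theorem \ref{CG}.

\begin{lemma}\label{double}
If $p\ge5$ and $z\in p\Z_p$, then $\G_p(2z)\equiv\G_p(z)^2\pmod{p^3}$.
\end{lemma}

\begin{proof}
Wolstenholme's theorem says that $\sum_{i=1}^{p-1}1/i\equiv0\pmod{p^2}$. Pairing $i$ with $p-i$, we get for every integer $j\ge0$
\[
\prod_{i=1}^{p-1}(jp+i)=\prod_{i=1}^{(p-1)/2}\big(i(p-i)+j(j+1)p^2\big)\equiv(p-1)!\Big(1+j(j+1)p\sum_{i=1}^{p-1}\frac1i\Big)\equiv(p-1)!\pmod{p^3}.
\]
Hence $\G_p(mp)\equiv\G_p(p)^m\pmod{p^3}$ for all positive integers $m$. This proves the lemma for $z=mp$, and the general case follows by continuity.
\end{proof}

\section{Proof of (B.2), (E.2), (F.2) and their extensions}\label{E2F2}

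Define polynomials in $\Q[x]$ by
\[
T_k(x)=(-1)^k(x+2k)\frac{(x)_k^3}{k!^3},\qquad F_n(x)=\sum_{k=0}^nT_k(x).
\]

\begin{lemma}\label{key}
For every integer $n\ge0$, we have $F_n(x)\equiv(-1)^n(x+n)\pmod{(x+n)^3}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there is a unique $H_n\in\Q[x]$ of degree at most $3n+2$ such that
\begin{equation}\label{nodes}
H_n(x)\equiv(-1)^m(x+m)\pmod{(x+m)^3}\qquad(m=0,1,\dots,n).
\end{equation}
It suffices to show that $H_n=F_n$. Replacing $x$ by $-n-x$ and $m$ by $n-m$ shows that $(-1)^{n+1}H_n(-n-x)$ also satisfies \eqref{nodes}. By uniqueness,
\begin{equation}\label{symmetry}
H_n(x)=(-1)^{n+1}H_n(-n-x).
\end{equation}
So, as a polynomial in $y=x+\frac n2$, $H_n$ contains only the powers $y^{3n+1},y^{3n-1},\dots$.

Clearly $H_0=x=F_0$. Let $n\ge1$, and assume that $H_{n-1}=F_{n-1}$. The $3n+1$ roots of $T_n$ have sum
\[
-3\cdot\frac{n(n-1)}2-2n=-(3n+1)\cdot\frac n2,
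\]
so $T_n$, like $H_n$, has no term in $y^{3n}$. Since $F_{n-1}$ has degree $3n-2$, there is a constant $c$ for which $H_n-F_{n-1}-cT_n$ has degree less than $3n$. This polynomial is divisible by $(x)_n^3$, because $T_n$ and $H_n-H_{n-1}$ are. It is therefore zero, that is,
\[
H_n=F_n+(c-1)T_n.
\]
Now put $x=-n$. We have $H_n(-n)=0$ by \eqref{nodes}, and $F_n(-n)=\sum_{k=0}^n(2k-n)\binom nk^3=0$ because $k\mapsto n-k$ changes the sign of the summand. As $T_n(-n)=n\ne0$, it follows that $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EF}]
The hypotheses give $a\in\Z_p^\times$ and $a+n=abp$, where $n$ is an integer with $0<n<p$. Thus $F_n\in\Z_p[x]$, and since $(x+n)^3$ is monic, the congruence of Lemma \ref{key} holds in $\Z_p[x]$. Setting $x=a$ gives
\[
F_n(a)\equiv(-1)^nabp\pmod{p^3},
\]
and division by $a$ gives the congruence of the theorem. The equality with $\G_p$ is \eqref{reflection}.
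\end{proof}

\begin{remark}
Conditions \eqref{nodes} say that $F_n$ is the Hermite interpolation polynomial of $\sin(\pi x)/\pi$ with triple nodes at $0,-1,\dots,-n$. What we believe to be new is the proof by interpolation, rather than the statement of Lemma \ref{key}, which can also be derived from \eqref{sine} or from \eqref{certificate}. Its linear term is a harmonic number identity of Paule and Schneider \cite{PauleSchneider}. The idea of letting a variable stand in for $p$ is part of Long's method \cite{Long}, and cancellation by reversing a sum is a standard device, used for instance in \cite{GuoWang}.
\end{remark}

\section{Proof of (C.2), (G.2) and their extension modulo $p^4$}\label{G2}

We quote the following case of Dougall's ${}_5F_4$ summation \cite[Section 4.4, (1)]{Bailey}. For complex $x$ with $\operatorname{Re}x<\frac12$,
\begin{equation}\label{quartic}
\sum_{k=0}^\infty(x+2k)\frac{(x)_k^4}{k!^4}=\frac{\G(1-2x)}{\G(x)\G(1-x)^3}.
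\end{equation}
We shall compare Taylor coefficients in \eqref{quartic}. Differentiating a classical summation is a familiar source of harmonic number identities; see \cite{ChuDeDonno}.

\begin{proof}[Proof of Theorem \ref{CG}]
Let $G_n(x)$ be the sum of the terms of \eqref{quartic} with $k\le n$. The $k$th term is $O(k^{4\operatorname{Re}x-3})$, locally uniformly in $x$, so the series may be differentiated termwise. Every term with $k>n$ vanishes to order four at $x=-n$. Hence $G_n(x)$ differs from the right hand side of \eqref{quartic} by $O(s^4)$, where $s=x+n$. By the functional equation of $\G$, that right hand side equals
\[
(-1)^ns\,\frac{(1-2s)_{2n}}{(1-s)_n^2}\cdot\frac{\G(1-2s)}{\G(1+s)\G(1-s)^3}.
\]
The last quotient is $1+O(s^3)$: in its logarithm the linear terms cancel because $-2=1-3$, and the quadratic terms cancel because $4=1+3$. Therefore
\[
(1-s)_n^2\,G_n(s-n)\equiv(-1)^ns\,(1-2s)_{2n}\pmod{s^4}.
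\]
Both sides lie in $\Z_p[s]$, since $n<p$. We substitute for $s$ the value $t=a+n=abp$. As $a$ and $(1-t)_n$ are units, we obtain
\begin{equation}\label{product}
\frac{G_n(a)}a\equiv(-1)^nbp\,\frac{(1-2t)_{2n}}{(1-t)_n^2}\pmod{p^4}.
\end{equation}

It remains to express this through $\G_p$. If $b=1$, then $2n<p$ and all factors of $(1-2t)_{2n}$ are units. If $b=3$, then $p<2n<2p$ and the only factor that is not a unit is $p-2t=-p/2$. In both cases \eqref{shift} gives
\[
\frac{(1-2t)_{2n}}{(1-t)_n^2}=\delta\,\frac{\G_p(1-2a)}{\G_p(1-2t)}\cdot\frac{\G_p(1-t)^2}{\G_p(1-a)^2}=-\delta\,\frac{\G_p(1-2a)}{\G_p(1-a)^2}\cdot\frac{\G_p(-t)^2}{\G_p(-2t)}.
\]
The last quotient is $1$ modulo $p^3$ by Lemma \ref{double}, and $\G_p(1-a)^{-2}=\G_p(a)^2$ by \eqref{reflection}. Inserting this in \eqref{product} completes the proof.
\end{proof}

\begin{remark}\label{corrections}
The April 2015 arXiv version of \cite{Swisher} has $\delta=p/2$ when $b=3$, and it allows $p=3$ when $a=\frac12$. Both points need to be changed. For $a=\frac14$ and $p=7$ the sum is $245$ modulo $7^3$, whereas $\delta=p/2$ would give $98$. For $a=\frac12$ and $p=3$ the sum is $\frac{21}{16}=3-\frac{27}{16}$, which is not $3$ modulo $3^4$.
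\end{remark}

\section{The conjectures (B.3), (E.3) and (F.3)}\label{conjectures}

Since $H_n=F_n$, the symmetry \eqref{symmetry} is an exact formula for the truncated sum. With $t=a+n$, it reads
\begin{equation}\label{exact}
(-1)^nF_n(a)=-F_n(-t)=\sum_{k=0}^n(t-2k)\binom tk^3.
\end{equation}
For example, if $n<p$ and $t\in p\Z_p$, then $\binom tk\equiv(-1)^{k-1}t/k\pmod{p^2}$ for $1\le k\le n$, and so
\[
(-1)^nF_n(a)\equiv t+2t^3\sum_{k=1}^n\frac{(-1)^k}{k^2}\pmod{p^4}.
\]
This is the refinement of Theorem \ref{EF} found in \cite{Sun} and \cite{GuoWang}, where the last sum is written as a value of an Euler polynomial. For larger $n$, formula \eqref{exact} gives the following.

\begin{lemma}\label{step}
Let $p$ be an odd prime, $r\ge1$, $0\le n<p^r$, and $t=a+n\in p^r\Z_p$. Put $n'=\lfloor n/p\rfloor$ and $a'=t/p-n'$. Then
\[
(-1)^nF_n(a)\equiv p\,(-1)^{n'}F_{n'}(a')\pmod{p^{3r}}.
\]
\end{lemma}

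\begin{proof}
For $1\le k\le n$ we have $\binom tk=\frac tk\prod_{0<i<k}(\frac ti-1)$, and each $t/i$ lies in $\Z_p$. So the terms of \eqref{exact} with $p\nmid k$ vanish modulo $p^{3r}$. Now let $k=pj>0$, and let $v<r$ be the $p$-adic order of $k$. Then
\[
\binom tk=\binom{t/p}{j}U,\qquad U=\prod_{\substack{0<i<k\\ p\nmid i}}\Big(\frac ti-1\Big)=\prod_{\substack{0<i<k/2\\ p\nmid i}}\Big(1+\frac{t(t-k)}{i(k-i)}\Big)\equiv1\pmod{p^{r+v}},
\]
where we have paired $i$ with $k-i$. Since $(t-2k)\binom{t/p}j^3$ is divisible by $p^{v+3(r-v)}$, replacing $U$ by $1$ changes the $k$th term of \eqref{exact} by a multiple of $p^{4r-v}$, and hence of $p^{3r}$. Thus
\[
(-1)^nF_n(a)\equiv p\sum_{j=0}^{n'}\Big(\frac tp-2j\Big)\binom{t/p}j^3\pmod{p^{3r}},
\]
and the last sum is $(-1)^{n'}F_{n'}(a')$ by \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dwork}]
Take $a=1/d$ and $n=(p^r-1)/d$, so that $t=p^r/d$, and note that $S(m)=dF_m(a)$. If $p\equiv1\pmod d$, then $n'=(p^{r-1}-1)/d$ and $a'=a$, while $n-n'=p^{r-1}(p-1)/d$. Lemma \ref{step} gives the first congruence.

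If $p\equiv-1\pmod d$ and $r$ is even, apply Lemma \ref{step} to $(a,n,r)$ and then to $(a',n',r-1)$. This gives
\[
(-1)^nF_n(a)\equiv p^2(-1)^{n''}F_{n''}(a'')\pmod{p^{3r-2}},
\]
where $n''=\lfloor n/p^2\rfloor=(p^{r-2}-1)/d$ and $a''=t/p^2-n''=a$. Since $8\mid p^2-1$, the integer $n-n''=p^{r-2}(p^2-1)/d$ is even, and the second congruence follows.
\end{proof}

\end{document}
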